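# Scale-invariance of ruggedness in targeting landscapes of chaotic planar maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paper studies the fitness landscapes that arise when a small parameter perturbation steers a chaotic trajectory to a target. Their ruggedness measures have been observed numerically to be scale-invariant. We prove this for real-analytic diffeomorphisms of the plane, assuming only exponential sensitivity on a set of positive area. Along a random walk with continuous steps of size $\delta$, the fitness values are asymptotically constant before the target time $\ln(1/\delta)/h_1$, where $h_1$ is the positive Lyapunov exponent. After that time they are asymptotically independent, with a law that does not depend on the scale. On a fixed grid the values become pairwise independent for every sequence of meshes. They become jointly independent if the finite-time Lyapunov exponents fluctuate. No rate of mixing is required.

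## 1 Introduction

Many problems in biology, physics and optimization are modelled by assigning a quality to each value of some decision variables. The resulting fitness landscape is usually too large to inspect, so it is summarized by measures computed from samples. Two common measures are correlation length [23] and information content [22]. Both evaluate fitness along a random walk, and both depend on the size of its steps.

The landscapes considered here come from targeting [21]. The decision variable is a small perturbation of the parameters of a chaotic map, and fitness is the distance by which a target is missed. Richter [19] examined such landscapes numerically. He found that, for large target times, both measures settle at values that do not depend on the scale, and that the box-counting dimension is about $2.6$. He proposed that scale-invariance is equivalent to fractality, and that the onset of ruggedness may be related to the dimension of the attractor. We know of no proof of these statements.

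This paper determines the limiting joint law of the sampled fitness values. That proves scale-invariance for both measures, and for any other continuous function of the sample. It also shows that the onset is governed by the largest Lyapunov exponent, and that the landscapes are not fractal in the sense of [19]. The main result concerns grids. There the perturbations are fixed, and only the two coordinates of the initial state are random. Nevertheless, arbitrarily many fitness values become independent. Mixing alone does not imply this, and the proof uses the topology of the plane.

Logarithmic targeting times go back to the heuristic argument of Shinbrot et al. [21], and a related scaling of step sizes is used by Leitão et al. [14]. A rigorous abrupt transition at a logarithmic time was obtained by Bordenave and Mathien [4], for the position of a single geodesic on a hyperbolic manifold. Our starting point is Burguet's theorem on surface diffeomorphisms [6]. We also adapt the covering argument of Katznelson and Weiss [10], the shearing idea of Marcus [15], and an argument familiar from Parry's work on group extensions [17]. Lemma 6 plays the role of Dolgopyat's non-integrability condition [7].

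The paper is organized as follows. Sec. 2 introduces the landscapes and recalls the properties of chaos that are needed. Sec. 3 states the results and discusses their meaning for ruggedness and fractality. The proofs are given in Sec. 4, with two lemmas deferred to the appendices. Sec. 5 concludes.

## 2 Chaotic initial states and targeting

Consider the system $x(k+1)=f(x(k),p)$ with $x\in\mathbb R^2$ and $p\in\mathbb R^m$. Suppose that $f$ is real analytic and that $F=f(\cdot,\bar p)$ is a diffeomorphism of the plane. The control acts at time zero only. For the initial state $x$, the target $\bar x$ and the target time $\kappa$, the landscape is

$$j(p,\kappa)=\|f^\kappa(x,p)-\bar x\|,\qquad f^\kappa(x,p)=F^{\kappa-1}(f(x,p)).\tag{1}$$

A direction $u\in\mathbb R^m$ is *amplified* at $x$ if $\limsup_\kappa\kappa^{-1}\ln\|\partial_pf^\kappa(x,\bar p)u\|>0$. Fix a closed disc $D$. We call $x$ *chaotic* if its orbit stays in $D$ and some direction is amplified. The standing assumption is that the chaotic states have positive area.

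The three invertible maps of [19] have $\partial_pf=e\,a(x)$, with a constant column $e$ and a row $a(x)$:

| Map | $f(x,p)$ | $e^T$ | $a(x)$ |
|---|---|---|---|
| Hénon | $(p_1-x_1^2+p_2x_2,\ x_1)$ | $(1,0)$ | $(1,x_2)$ |
| Holmes | $(x_2,\ -p_1x_1+p_2x_2-x_2^3)$ | $(0,1)$ | $(-x_1,x_2)$ |
| exponential | $(p_1x_1(1-x_1^2)e^{-x_1^2}+p_2x_2,\ x_1)$ | $(1,0)$ | $(x_1(1-x_1^2)e^{-x_1^2},x_2)$ |

For these maps, $a(x)u\ne0$ almost everywhere if $u\ne0$. So every $u\neq0$ is amplified at almost every chaotic state. Moreover, $DF\,e$ is never parallel to $e$. Hence, for almost every $x$ with a positive Lyapunov exponent and an orbit in $D$, either $x$ or $F(x)$ is chaotic. For the Hénon map, the standing assumption therefore holds on a set of parameters of positive measure [3].

By the disc theorem [8, Ch. 8], the restriction of $F$ to a disc slightly larger than $D$ extends to a $C^\infty$ diffeomorphism of a flat torus. The following known properties are applied to this extension. We write $W^s$ and $W^u$ for stable and unstable manifolds.

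1. There are countably many ergodic SRB (Sinai–Ruelle–Bowen) measures with the following property. If an invariant Borel set $\Gamma$ has full measure for all of them, then Lebesgue almost every point with a positive upper Lyapunov exponent lies in $W^s(y)$ for some $y\in\Gamma$ [6, Prop. 9 and its proof].

2. Each such measure $\mu$ has exponents $h_2\le-h_1<0$. It consists of $q$ cyclically permuted components, each Bernoulli for $F^q$ [12]. Up to null sets, every measurable union of stable manifolds, or of unstable manifolds, is a union of components [13, Thm. B]. The dimension of $\mu$ is $1+h_1/|h_2|$ [24], so smooth curves are null sets.

3. For $\mu$-almost every $y$ there is a parametrization $\Psi_y:\mathbb R\to W^u(y)$, measurable in $y$, with a locally Lipschitz and nonvanishing derivative. It satisfies $\Psi_y(0)=y$, $\|\Psi_y'(0)\|=1$ and $F\Psi_y(t)=\Psi_{Fy}(\pm J(y)t)$, where $J$ is the unstable stretching factor. Parametrizations of the same manifold differ by affine maps [5, 9]. There is a measurable partition $\xi$ whose atom $\xi(y)$ is a neighborhood of $y$ in $W^u(y)$. As $k$ grows, $F^{-k}\xi$ increases to the partition into points, and $F^k\xi$ decreases to the partition into components. The conditional measures on atoms are uniform in $t$ [5, 13].

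4. Put $\chi=h_1/10$. There is a measurable function $\ell\ge1$, subexponential along almost every orbit, with $\ell(F^{\pm1}y)\le e^\chi\ell(y)$. There are bases of an unstable and a stable vector whose maximum norms satisfy $\|w\|\le|w|_y\le\ell(y)\|w\|$. In these bases $DF(y)$ is diagonal, with entries of modulus at least $e^{h_1-\chi}$ and at most $1$. On compact sets of almost full measure, called Pesin blocks, local stable manifolds have uniform size and vary continuously in $C^1$. Lebesgue measure has absolutely continuous conditional measures on them [1]. For the analytic map, $W^s(y)$ is an injectively immersed analytic line. Its compact arcs have holomorphic extensions that approach the orbit of $y$ uniformly as $O(e^{(h_2+\chi)k})$ [20, Sec. 5].

By properties 1 and 2, almost all chaotic states fall into countably many *classes*, according to the component in which their $F^q$-orbit equidistributes. Throughout, $x$ is random with a probability density on one class. The time $\kappa$ runs through one residue class modulo $q$, and $\mu_*$ is the component that $F^\kappa(x)$ follows. For a mixing measure, $q=1$ and $\mu_*=\mu$. Let $\nu$ be the law of $\|\cdot-\bar x\|$ under $\mu_*$. It has no atoms by property 2.

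## 3 Landscapes, ruggedness, and scale

A walk of step size $\delta$ visits the points $p_i=\bar p+\delta u_i$. The random vector $(u_0,\dots,u_{T-1})$ has a fixed law and is independent of $x$. The walk records

$$\mathcal S=(j(p_0,\kappa),\dots,j(p_{T-1},\kappa)).$$

The correlation length is $\lambda=-1/\ln|r(1)|$, where $r(1)$ is the sample autocorrelation of $\mathcal S$ at lag one. For the information content, an increment of $\mathcal S$ is coded by $-1$, $0$ or $1$ if it lies below, in or above $[-\epsilon,\epsilon]$. Then $h_{IC}=-\sum_{a\ne b}p_{ab}\log_6p_{ab}$, where $p_{ab}$ is the frequency of the pattern $ab$.

All limits are taken along arbitrary sequences with $\kappa\to\infty$ and $\delta\to0$. Define the gain

$$G=\delta\,\|\partial_pf^\kappa(x,\bar p)\|.$$

The sequence is in the *smooth regime* if $G\to0$ in probability, and in the *rugged regime* if $G\to\infty$ in probability. Lemma 2 will show that $\kappa^{-1}\ln(G/\delta)\to h_1$ almost surely. With

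$$\kappa_c=\ln(1/\delta)/h_1,\tag{2}$$

the regime is therefore smooth if $\limsup\kappa/\kappa_c<1$ and rugged if $\liminf\kappa/\kappa_c>1$.

**Theorem 1 (walks).**

(a) In the smooth regime, $j(p_i,\kappa)-j(\bar p,\kappa)\to0$ in probability for every $i$.

(b) In the rugged regime, suppose that $(u_0,\dots,u_{T-1})$ has a density. Then the conditional law of $\mathcal S$ given $x$ converges weakly to $\nu^{\otimes T}$, in probability.

Part (b) does not apply to a landscape that is tabulated on a grid. For that case, say that the class *fluctuates* if no constants $b_\kappa$ make the family $\ln\|\partial_pf^\kappa(x,\bar p)\|-b_\kappa$ tight. Any central limit theorem with positive variance for the finite-time Lyapunov exponents implies this property.

**Theorem 2 (grids).** Let $u_1,\dots,u_N\in\mathbb R^m$ be fixed, and suppose that each difference $u_i-u_l$, $i\neq l$, is almost surely amplified. In the rugged regime, the values $j(\bar p+\delta u_i,\kappa)$ behave as follows.

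(a) Any two of them converge in law to $\nu\otimes\nu$.

(b) If the class fluctuates, all $N$ of them converge jointly to $\nu^{\otimes N}$.

For the maps in the table, the points $u_i$ need only be distinct. The limit in (b) is the uncorrelated landscape known as the house of cards model [11].

To see that mixing is not enough, take $f(x,p)=Ax+p$ on the torus, with $A$ a hyperbolic automorphism. Three equally spaced collinear grid points produce states in arithmetic progression. Their distances to the target satisfy $j_3\le j_1+2j_2$ for all $\delta$ and $\kappa$, which excludes independence in the limit.

**Corollary 1 (scale-invariance).** Consider a walk with a density, or a nearest-neighbor walk on a finite grid that satisfies Theorem 2(b). In the rugged regime, $(\lambda,h_{IC})$ converges in law to its value on a landscape of independent values with law $\nu$. The limit does not depend on how $\delta$ and $\kappa$ are related. For walks with densities, letting $T\to\infty$ afterwards gives

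$$\lambda\ln T\to2,\qquad p_{ab}\to\int\nu_{-a}(t)\,\nu_b(t)\,d\nu(t)$$

in probability. Here $\nu_{-1}(t)$, $\nu_0(t)$ and $\nu_1(t)$ are the masses of $\nu$ below, in and above $[t-\epsilon,t+\epsilon]$. In the smooth regime, $h_{IC}\to0$ in probability if $\epsilon>0$.

*Proof.* Since $\nu$ has no atoms, both measures are continuous at almost every limiting sample. The theorems and the continuous mapping theorem give the limits, after conditioning on the walk in the grid case. For independent bounded values, $\sqrt T\,r(1)$ is asymptotically standard normal, which gives $\lambda\ln T\to2$. The formula for $p_{ab}$ follows from the law of large numbers, by conditioning on the middle one of three values. ∎

For $\epsilon=0$, the last limit gives $h_{IC}\to\frac23\log_63\approx0.409$ for every map. By (2), the onset of ruggedness depends to leading order on $h_1$ alone, and not on the dimension of the attractor.

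**Corollary 2 (fractality).** For every $\kappa$, the graph of $j(\cdot,\kappa)$ has Hausdorff dimension $m$. Let $w>0$ be the diameter of the support of $\nu$, and fix an integer $K\geq1$. In the rugged regime, with probability tending to one, the graph of $u\mapsto j(\bar p+\delta u,\kappa)$ over $[0,1]^m$ meets at least $K^m(Kw-2)$ boxes of edge length $1/K$.

*Proof.* The function $j(\cdot,\kappa)$ is locally Lipschitz, which gives the dimension. Apply Theorem 1(b) with $T=1$ and $u_0$ uniform in one of the $K^m$ cells. On that cell, $j$ comes within $1/K$ of both ends of the support of $\nu$. By continuity it takes all values in between. ∎

Thus, for $m=2$, the box counts at fixed resolutions are eventually of the order of those of a solid, while the true dimension is $2$. The value $2.6$ in [19] is an effect of finite resolution. Ruggedness is scale-invariant over an arbitrarily wide range, although none of the landscapes is fractal.

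## 4 Analysis of the landscapes

### 4.1 Setup

Put $n=\kappa-1$, $z=F(x)$ and $g_n(z)=\|DF^n(z)\|$, and let $\mathfrak m$ be the law of $z$. Write $z[u]=f(x,\bar p+\delta u)$. Approximating the density of $x$ by a continuous one shows the following.

**(TV)** The law of $z[u]$ tends to $\mathfrak m$ in total variation, uniformly for bounded $u$. So does the image of $\mathfrak m$ under maps that tend to the identity in $C^1$.

Hence any event that depends on $z$ alone has asymptotically the same probability for the perturbed points. In particular, their orbits stay in $D$ with probability tending to one, and we may work with the torus map.

**Lemma 1.** The point $z$ can be coupled with a random point $y$ such that $z\in W^s(y)$ and the law of $y$ is absolutely continuous with respect to $\mu$.

*Proof.* We use a consequence of Kellerer's duality theorem [2, Prop. 2.1]. A Borel relation between two Polish probability spaces either has positive mass under some coupling, or is contained in $(A\times Y)\cup(X\times B)$ with null sets $A$ and $B$.

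Apply this to the relation $z\in W^s(y)$, the measure $\mu$, and the normalized restriction of $\mathfrak m$ to any set of positive measure. The second alternative contradicts property 1, since all iterates of $B$ can be removed from $\Gamma$. By exhaustion, the relation carries a finite measure with first marginal equivalent to $\mathfrak m$ and second marginal absolutely continuous with respect to $\mu$. Multiply this measure by a suitable function of $z$. ∎

Write $z_k=F^kz$ and $y_k=F^ky$. As $\mu$ is invariant, sets of small $\mu$-measure have small probability for $y_k$, uniformly in $k$. So every finite measurable function of $y_k$ is tight.

Choose unit unstable vectors $e_k$ at $y_k$ with $DF^k(y)e_0=J_ke_k$ and $J_k>0$. Let $\Psi_k$ be $\Psi_{y_k}$, oriented so that $\Psi_k'(0)=e_k$. The next lemma describes a magnified neighborhood of $z_k$. It is proved in Appendix A.

**Lemma 2.** There are random nonzero rows $\omega_k$, with $\|\omega_k\|^{\pm1}$ tight and $\omega_ke_k\to1$ almost surely, that have two properties.

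(a) Almost surely, $DF^n(z)/J_n-e_n\omega_0\to0$.

(b) If $n-k\to\infty$, then

$$F^{n-k}(z_k+wJ_k/J_n)-\Psi_n(\omega_kw)\to0$$

in probability, in the $C^1$ norm on every bounded set of $w$.

By (a), the kernel of $\omega_0$ is the tangent of $W^s(y)$ at $z$. A direction $u$ is amplified exactly if $\omega_0\,\partial_pf(x,\bar p)u\ne0$. Both $g_n(z)/J_n$ and $G/(\delta J_n)$ have finite positive limits, and $n^{-1}\ln J_n\to h_1$. This proves the growth rate used for (2). It also shows that $\delta g_n(z)\to\infty$ in probability in the rugged regime.

By (b), a displacement of $z$ of size $o(1/g_n(z))$ changes $F^nz$ by $o(1)$ in probability. Also by (b), for $n-k\to\infty$,

$$\ln g_n(z)-\ln g_k(z)-\ln g_{n-k}(z_k)\quad\text{is tight.}\tag{3}$$

The behavior of unstable arcs is given by the following lemma, proved in Appendix B. Let $\bar\varphi(y)$ denote the mean of $\varphi$ on the component containing $y$.

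**Lemma 3.** The following limits hold in $\mu$-probability as $M\to\infty$.

(a) For continuous $\varphi$, $\ \int_0^1\varphi(F^M\Psi_y(\pm t))\,dt-\bar\varphi(F^My)\to0$.

(b) If the class fluctuates, then for every $K$,

$$\sup_{a\in\mathbb R}\operatorname{Leb}\{t\in[-1,1]:|\ln\|(F^M\Psi_y)'(t)\|-a|\le K\}\to0.$$

We transfer this to short curves through typical points.

**Lemma 4.** Let $v$ be a measurable vector field with $\omega_0v(z)\ne0$ almost surely. Let $n-k\to\infty$, with either $k=0$ or $k\to\infty$, and let $V(z)$ be the unit vector along $DF^k(z)v(z)$. Fix a continuous function $\varphi$ and numbers $K,\alpha>0$. Then there are constants $C,\sigma>0$ and, for large $n$, compact sets $A_n$ with $\mathfrak m(A_n)\ge1-\alpha$ such that the following holds.

Each $z\in A_n$ has a *test length* $0<r\le Cg_k(z)/g_n(z)$. Call a curve $\gamma$ on $[0,r]$ *admissible* if $\gamma(0)=z_k$ and $\|\gamma'\mp V(z)\|\le\sigma$ throughout, for one of the two signs. For every admissible curve:

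(a) the mean of $\varphi(F^{n-k}\gamma(t))$ over $[0,r]$ is within $\alpha$ of $\mu_*(\varphi)$;

(b) if the class fluctuates, then for every $a$ the set where $|\ln g_{n-k}(\gamma(t))-a|\le K$ has length at most $\alpha r$.

*Proof.* The quantities $|\omega_kV|^{\pm1}$ are tight. For $k=0$ this is the assumption. For $k\to\infty$ it follows because $V\mp e_k\to0$ by Lemma 2(a).

Put $l=n-M$ and $r=J_k/(J_l|\omega_kV|)$. An admissible curve has the form $\gamma(rt)=z_k+w(t)J_k/J_l$ for $0\le t\le1$. Here $w(t)$ is bounded and $\omega_kw(t)=\pm t+O(\sigma)$, with tight constants.

By Lemma 2(b), the point $F^{l-k}\gamma(rt)$ is uniformly close to $\Psi_l(\pm t)$. The matrix $(J_k/J_l)DF^{l-k}(\gamma(rt))$ is uniformly close to $\Psi_l'(\pm t)\omega_k$, whose norm is bounded away from zero in probability.

Now apply $F^M$. For small $\sigma$ and large $n$, with high probability, $F^{n-k}\gamma(rt)$ is as close as we wish to $F^M\Psi_l(\pm t)$. Likewise, $\ln g_{n-k}(\gamma(rt))$ is within $1$ of $\ln\|(F^M\Psi_l)'(\pm t)\|$ plus a term independent of $t$.

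Choose $M$ by Lemma 3, with $K+1$ in place of $K$. This choice is uniform in $l$ by Lemma 1. Then choose $\sigma$ and $C$, and take $n$ large. Statements (a) and (b) and the bound on $r$ hold on an event of probability greater than $1-\alpha$. Let $A_n$ be the projection to $z$ of a large compact subset of this event. ∎

The test lengths vary from point to point. The next lemma combines them.

**Lemma 5.** Let $H$ be measurable on $\mathbb R$ with $|H|\le1$, let $\varrho$ be a probability density, and let $\alpha,\Delta>0$. Call $s$ *good* if $|\int_s^{s+r}H|\le\alpha r$ for some $0<r\le\alpha\Delta$. Then

$$\Big|\int H\varrho\Big|\le2\alpha+\int_{\text{not good}}\varrho+2\sup_{0\le t\le\Delta}\|\varrho(\cdot-t)-\varrho\|_1.$$

*Proof.* Let $E\subset[0,\Delta]$ be a compact set of good points. Let $s$ be the largest point of $[0,\Delta]$ with

$$\Big|\int_0^sH\Big|\le\alpha s+\operatorname{Leb}([0,s]\setminus E).$$

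Suppose that $s<\Delta-\alpha\Delta$. If $s\in E$, we could increase $s$ by its length $r$. If $s\notin E$, we could increase it slightly, because $E$ is closed. Hence $s\ge\Delta-\alpha\Delta$.

By inner regularity, the mean of $H$ on any interval of length $\Delta$ is therefore at most $2\alpha$ plus the fraction of points that are not good, in modulus. Average this over the intervals $[s,s+\Delta]$ with weight $\varrho(s)$. The resulting density differs from $\varrho$ in $L^1$ by at most the supremum in the statement. ∎

We apply Lemma 5 to a fixed mixture of densities on lines or arcs. The average of the last term then tends to zero with $\Delta$, by dominated convergence. So, to show that $|\int H\varrho|$ tends to zero on average, it suffices to find suitable intervals with probability $1-O(\alpha)-o(1)$, with lengths that tend to zero in probability.

### 4.2 Random walks

*Proof of Theorem 1.* In the smooth regime, $z[u]-z=O(\delta)=o(1/g_n(z))$ in probability. Part (a) follows from Lemma 2(b).

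For part (b), choose $d\in\mathbb R^m$ that is almost surely amplified. By Fubini's theorem, almost every $d$ will do. Put $v(z)=\partial_pf(F^{-1}z,\bar p)d$. Let $u$ have a compactly supported density $\psi$, let $\varphi$ be continuous with $|\varphi|\le1/2$, and set

$$H(u)=\varphi(F^nz[u])-\mu_*(\varphi).$$

Use Lemma 4 with $k=0$. By (TV), $z[u]\in A_n$ with probability at least $1-\alpha-o(1)$. The curve $t\mapsto z[u+td]$ has velocity $\delta(v(z[u])+o(1))$ for bounded $t$. After a linear change of parameter it is admissible, with probability tending to one. In the variable $t$, its test length is at most

$$\frac{C}{\delta\,g_n(z[u])\,\|v(z[u])\|},$$

which tends to zero in probability. Lemma 5, applied on the lines parallel to $d$, gives $\mathbb E_x|\int H\psi|\to0$.

Multiplying such limits proves the claim for product densities of $(u_0,\dots,u_{T-1})$ and product test functions. Linear combinations of these are dense in $L^1$ and in the continuous functions, respectively. ∎

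### 4.3 Grids

On a grid, the randomness of $u$ must be replaced by that of $x$. We move the state along its stable manifold. This leaves the future of one grid point asymptotically unchanged, and we show that it randomizes the future of another.

Fix a $\mu$-typical point $y$, and let $W^s(y)$ be its stable manifold for the original analytic map. The estimates of Appendix A are uniform on the holomorphic extensions of compact arcs of $W^s(y)$. Thus

$$\omega_0(z)=\lim_n e_n^TDF^n(z)/J_n$$

is a nonzero row that depends analytically on $z\in W^s(y)$.

**Lemma 6.** Let $v$ be an analytic vector field on the plane. For $\mu$-almost every $y$, the analytic function $c(z)=\omega_0(z)v(z)$ has a zero on $W^s(y)$. Hence it is either identically zero or nonconstant.

*Proof.* Suppose that $c$ has no zero. Then $v$ is everywhere transverse to the line $W^s(y)$. Let $\Sigma$ be a short orbit segment of $v$ centered at $y$. All crossings of $W^s(y)$ through $\Sigma$ are transverse and have the same direction.

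We argue as in the Poincaré–Bendixson theorem. The arc between two successive crossings, closed up along $\Sigma$, is a Jordan curve. Afterwards the line is confined to one side of this curve, since it can neither meet itself nor cross $\Sigma$ backwards. Therefore successive crossings are monotone along $\Sigma$, and $y$ is isolated in $W^s(y)\cap\Sigma$.

On the other hand, take a Pesin block $P$ in the component of $y$, with $y$ in the support of $\mu|_P$. Fix a countable base of open discs. By property 2, a typical stable manifold in this component meets $P\cap B$ for every base disc $B$ with $\mu(P\cap B)>0$. The local stable manifold of $y$ is a null set. So there are points of $W^s(y)\cap P$ that converge to $y$ and lie off this local manifold. Their own local stable manifolds belong to $W^s(y)$. They cross $\Sigma$ at points that differ from $y$ and converge to $y$. This is a contradiction. ∎

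*Proof of Theorem 2.*

**Step 1: reduction to stable arcs.** Fix two indices $i\ne l$. We have $z[u_i]=\Phi_\delta(z[u_l])$, where

$$\Phi_\delta=f(\cdot,\bar p+\delta u_i)\circ f(\cdot,\bar p+\delta u_l)^{-1}.$$

This local map is analytic in the state and in $\delta$, and

$$\Phi_\delta(z)=z+\delta v(z)+O(\delta^2),\qquad v(z)=\partial_pf(F^{-1}z,\bar p)(u_i-u_l).$$

By (TV), we may replace the pair $(z[u_l],z[u_i])$ by $(z,\hat z)$ with $\hat z=\Phi_\delta(z)$. The point $\hat z$ again satisfies (TV).

By properties 1 and 4, $\mathfrak m$ is a mixture of measures with densities on analytic arcs $s\mapsto z(s)$. Each arc lies in the stable manifold of a typical point $y$, which we keep fixed along the arc. We take the arcs so short that their orbits stay where $F$ has not been altered.

Since $u_i-u_l$ is amplified, $c(s)=\omega_0(z(s))v(z(s))$ is not identically zero on almost every arc. By Lemma 6 and analyticity, $c(s)c'(s)\neq0$ for almost every $s$.

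**Step 2: the arc at an intermediate time.** Put $\tau=\lfloor2\kappa_c/3\rfloor$. In the rugged regime $\liminf n/\kappa_c\ge1$, so $n-\tau\to\infty$. On each arc,

$$\delta J_\tau=\delta^{1/3+o(1)},\qquad F^\tau z(s)-y_\tau=O(e^{(h_2+\chi)\tau})=O(\delta^{3/5}).$$

Apply (A2) from Appendix A with initial time $0$, final time $\tau$ and $R=\delta^{1/3+o(1)}$. It gives $\|D^2F^\tau\|\le\delta^{-o(1)}J_\tau^2$ on the segment from $z(s)$ to $\hat z(s)$. Taylor's formula and Lemma 2(a) yield

$$F^\tau\hat z(s)=y_\tau+\delta J_\tau\,(c(s)e_\tau+o(1)),\qquad DF^\tau(\hat z(s))=J_\tau\,(e_\tau\omega_0(z(s))+o(1)).\tag{4}$$

These estimates are uniform on a complex neighborhood of the arc. Cauchy's estimate therefore gives

$$\frac{d}{ds}F^\tau\hat z(s)=\delta J_\tau\,(c'(s)e_\tau+o(1)).\tag{5}$$

**Step 3: pairs.** Use Lemma 4 with $k=\tau$ at the point $\hat z(s)$. This point lies in $A_n$ with probability at least $1-\alpha-o(1)$. By (4), $V(\hat z(s))=\pm e_\tau+o(1)$. In the variable $s$, the test length is at most

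$$\frac{C\,g_\tau(\hat z)}{\delta J_\tau\,|c'(s)|\,g_n(\hat z)},$$

which tends to zero in probability by (4) and (TV). By (5), the curve

$$t\mapsto F^\tau\hat z\Big(s+\frac{t}{\delta J_\tau|c'(s)|}\Big)$$

is thus admissible with probability tending to one.

Apply Lemma 5 to $H(s)=\varphi(F^n\hat z(s))-\mu_*(\varphi)$, where $|\varphi|\le1/2$. The modulus of the conditional mean of $H$ on an arc tends to zero on average. Meanwhile, $F^nz(s)-y_n\to0$ uniformly on each arc. Hence $F^nz$ and $F^n\hat z$ are asymptotically independent. Each has the limit law $\mu_*$, by symmetry in $i$ and $l$. This proves part (a).

Now suppose that the class fluctuates. Apply Lemmas 4(b) and 5 to the indicator of

$$|\ln g_{n-\tau}(F^\tau\hat z(s))-\ln(J_n/J_\tau)|\le K,$$

noting that $\ln(J_n/J_\tau)$ is constant on the arc. The probability of this event tends to zero for every $K$. The differences $\ln g_\tau(\hat z)-\ln J_\tau$ and $\ln g_n(z)-\ln J_n$ are tight. Together with (3), applied to $\hat z$, this gives

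$$|\ln g_n(z[u_i])-\ln g_n(z[u_l])|\to\infty\quad\text{in probability.}\tag{6}$$

**Step 4: joint independence.** Let $I\subset\{1,\dots,N\}$ be nonempty. Let $\varphi_i$ be Lipschitz functions with $|\varphi_i|\le1$ and $\mu_*(\varphi_i)=0$. It suffices to prove $\mathbb EH\to0$ for

$$H(x)=\prod_{i\in I}\varphi_i(F^nz[u_i]),$$

because a general product of test functions can be expanded around their means.

Choose $d\in\mathbb R^2$ with $\omega_0DF(x)d\ne0$ almost surely. Apply Lemma 4 to each $\varphi_i$, with $k=0$ and $v(z)=DF(F^{-1}z)d$. With probability at least $1-N\alpha-o(1)$, every $z[u_i]$ lies in its set $A_n$.

Let $i\in I$ be the index with the largest $g_n(z[u_i])$. Move the initial state along $x+td$ until $z[u_i]$ has covered its test length. This takes $t=O(1/g_n(z[u_i]))$, with a tight constant. With probability tending to one, the curve described by $z[u_i]$ is admissible after a linear change of parameter. So the factor with index $i$ has mean at most $\alpha$ in modulus on this segment.

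By (6), every other point $z[u_l]$ moves by $o(1/g_n(z[u_l]))$ in probability. By Lemma 2(b) and (TV), the other factors vary by $o(1)$ on the segment. The mean of $H$ there is therefore at most $\alpha+o(1)$ in modulus. Lemma 5, applied on the lines parallel to $d$, gives $\mathbb EH\to0$. This proves part (b). ∎

## 5 Concluding remarks

The scale-invariance observed in [19] has been derived from a limit law for the sampled fitness values. After the time $\ln(1/\delta)/h_1$, a walk sees an uncorrelated landscape whose distribution is determined by the SRB measure and the target. For walks with continuous steps, and for pairs of grid points, exponential sensitivity is the only dynamical assumption. Joint independence on grids uses, in addition, the fluctuation of finite-time exponents.

Several questions remain open. For the particular parameter values of [19], positivity of the exponent rests on numerical evidence, and we have not verified fluctuation. The initial state is taken with a density in the basin, and not on the attractor itself. The theorems give no rates of convergence. Finally, the coupled logistic map of [19] is not invertible and is not covered.

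## Appendix A: Magnifying a neighborhood of an orbit

We prove Lemma 2. Let $K_0$ bound the second derivatives of $F$, and put

$$\beta_i=K_0\,\ell(y_{i+1})\,\|z_i-y_i\|.$$

Almost surely, $\beta_i$ decays exponentially. Take the first basis vector of property 4 at $y_i$ to be $\rho_ie_i$, with $1/\ell(y_i)\le\rho_i\le1$. Let $a_i\ge e^{h_1-\chi}$ be the first diagonal entry of $DF(y_i)$, and set

$$\Lambda_i=a_i\cdots a_{n-1}=\frac{\rho_iJ_n}{\rho_nJ_i}.$$

**Linear part.** In these bases, $DF(z_i)/a_i=\operatorname{diag}(1,\theta_i)+O(\beta_i)$ with $|\theta_i|\le e^{-(h_1-\chi)}$. The products $DF^{n-k}(z_k)/\Lambda_k$ are bounded by $\exp\sum\beta_i$. One more factor changes the first row by $O(\beta_n)$. It multiplies the second row by $\theta_n$, up to $O(\beta_n)$.

Hence the second row decays exponentially, and the first converges exponentially to a row

$$\tilde\omega_k=(1,0)+O\Big(\sum_{i\ge k}\beta_i\Big).$$

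None of these rows vanishes, because $\tilde\omega_k=\tilde\omega_{k+1}DF(z_k)/a_k$. Let $\omega_k$ be the linear form $\rho_k\tilde\omega_k$. Then $\|\omega_k\|=O(\ell(y_k))$, $\omega_ke_k\to1$, and

$$\|(J_k/J_n)DF^{n-k}(z_k)-e_n\omega_k\|=O\big(\ell(y_k)\ell(y_n)e^{-c_0(n-k)}\big).\tag{A1}$$

The implied constant and $c_0>0$ are random, but independent of $k$ and $n$. This proves the assertions on $\omega_k$ and part (a).

**Distortion.** Let $(x_i)$ be either $(z_i)$ or $(y_i)$. Write $\|\cdot\|_*$ for operator norms taken with the norms $|\cdot|_{y_i}$. We claim that, for $k\le l\le n$ and $|w|_{y_k}\le R/\Lambda_k$,

$$\|DF^{l-k}(x_k+w)\|_*\le C\frac{\Lambda_k}{\Lambda_l},\qquad\|D^2F^{l-k}(x_k+w)\|_*\le C\,\ell(y_n)\,e^{\chi(n-l)}\frac{\Lambda_k^2}{\Lambda_l^2}.\tag{A2}$$

Here $C$ depends only on upper bounds for $\sum\beta_i$ and $R\,\ell(y_n)$.

Let $b_l$ be the supremum of $(\Lambda_l/\Lambda_k)\|DF^{l-k}\|_*$ on the ball, so that $b_k=1$. At time $l$, the image of the ball lies within $b_lR/\Lambda_l$ of $x_l$. With $\vartheta=e^{-(h_1-2\chi)}<1$, it follows that

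$$b_{l+1}\le b_l\big(1+\beta_l+K_0R\,\ell(y_n)\,\vartheta^{n-l}b_l\big).$$

Put $B=\exp(1+\sum\beta_i)$, and choose $M_0$ with $K_0R\,\ell(y_n)B\sum_{i\ge M_0}\vartheta^i\le1$. By induction, $b_l\le B$ for $l\le n-M_0$. The remaining steps number at most $M_0$ and keep $b_l$ bounded. This proves the first inequality.

The factors in the recursion now have a bounded product. So the same estimate holds between any two intermediate times along the perturbed orbits. The chain rule then bounds the second derivative by

$$C\sum_{i=k}^{l-1}\frac{\Lambda_{i+1}}{\Lambda_l}\,\ell(y_n)\,e^{\chi(n-i)}\,\frac{\Lambda_k^2}{\Lambda_i^2}.$$

This sum is geometrically dominated, which proves the second inequality.

The proofs of (A1) and (A2) apply without change on the holomorphic extension of a compact stable arc, with complex $w$ and small $R$. The constants are uniform there.

**Identification of the limit.** Let $w$ range over a bounded set, and put $l=n-M$ with $M$ fixed and large. Work on an event of high probability on which the following are bounded by a constant: $\sum\beta_i$, $\ell(y_k)$, $\ell(y_n)$, and the Lipschitz constant of $\Psi_l'$ on $[-1,1]$. The constant can be chosen independently of $k$, $n$ and $M$. The displacement $wJ_k/J_n$ then lies in a ball of the kind covered by (A2).

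By (A2), the points

$$F^{l-k}(z_k+wJ_k/J_n)\qquad\text{and}\qquad z_l+DF^{l-k}(z_k)\,wJ_k/J_n$$

lie within $C/\Lambda_l$ of $z_l$ and within $Ce^{\chi M}/\Lambda_l^2$ of each other, in the norm at $y_l$. By (A2) with initial time $l$, their images under $F^M$ differ by at most $C\vartheta^M$.

In the same way, for bounded $t$, the point $\Psi_n(t)=F^M\Psi_l(tJ_l/J_n)$ is within $C\vartheta^M$ of $F^M(y_l+t\,e_lJ_l/J_n)$. Take $t=\omega_kw$. By (A1), and since $z_l-y_l\to0$,

$$z_l+DF^{l-k}(z_k)\,wJ_k/J_n-\big(y_l+t\,e_lJ_l/J_n\big)\to0$$

in probability. As $F^M$ is uniformly continuous and $M$ is arbitrary, part (b) holds in the uniform norm.

The derivatives of both maps in (b) have tight Lipschitz constants on bounded sets, by (A2) and property 3. Interpolation gives convergence in $C^1$. ∎

## Appendix B: Equidistribution and stretching of unstable arcs

We prove Lemma 3. Replace $\xi$ by $F^k\xi$ with $k$ large. Then $\Psi_y([-1,1])\subset\xi(y)$ outside a set of arbitrarily small measure. Let $L_M(y)$ be the length of the atom of $F^M\xi$ at $y$, measured in the parameter of $\Psi_y$.

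**Part (a).** Put $\tilde\varphi=\varphi-\bar\varphi$. The quantity in question equals

$$L_0(y)\int\mathbf 1_A\,\tilde\varphi\circ F^M\,d\mu_y,$$

where $A$ is the unit arc and $\mu_y$ is the conditional measure on $\xi(y)$. By martingale convergence, $\mathbf 1_A$ is approximated in $L^1(\mu_y)$ by its conditional expectation on $F^{-k}\xi$. The resulting error tends to zero as $k\to\infty$, uniformly in $M$.

After this replacement, the integral is bounded by $\int|\mathbb E[\tilde\varphi\circ F^M\mid F^{-k}\xi]|\,d\mu_y$. The $\mu$-mean of this bound is $\|\mathbb E[\tilde\varphi\mid F^{M-k}\xi]\|_1$. It tends to zero as $M\to\infty$, by property 3 and reverse martingale convergence.

**Part (b).** Write $J_M(y)$ for the unstable stretching factor of $F^M$. For real $\theta$, let

$$\mathcal V_M=\{U\in L^2(\mu):U L_M^{i\theta}\text{ is measurable with respect to }F^M\xi\}.$$

The ratio $L_{M+1}/L_M$ is constant on the atoms of $F^M\xi$, since changes of parameter are affine. So the closed subspaces $\mathcal V_M$ decrease. Denote their intersection by $\mathcal V$. As $L_M\circ F^M=J_ML_0$, the projection of the constant $1$ onto $\mathcal V_M$ has norm

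$$\|\mathbb E[(J_ML_0)^{i\theta}\mid\xi]\|_2.\tag{B1}$$

We claim that (B1) tends to zero for almost every $\theta$. If it does not for some $\theta$, then $\mathcal V\ne\{0\}$. For $U_1,U_2\in\mathcal V$, the product $U_1\overline{U_2}$ is measurable with respect to every $F^M\xi$, and hence constant on components. Thus $\dim\mathcal V\le q$.

Since $L_{M+1}\circ F=JL_M$, the unitary operator $U\mapsto J^{i\theta}\,U\circ F$ preserves $\mathcal V$. It therefore has an eigenfunction, whose modulus is constant by ergodicity. Consequently $(J(y)/J(\tilde y))^{i\theta}$ is a multiplicative coboundary for $F\times F$ and $\mu\otimes\mu$.

The values of $\theta$ with this last property form a group. If the claim failed, the group would contain a set of positive measure, and so would equal $\mathbb R$. The Moore–Schmidt theorem [16, Thm. 4.3] states that a real cocycle is a coboundary if its composition with every character is one. Apply it to the finitely many ergodic components of $F\times F$. It shows that $\ln J_M(y)-\ln J_M(\tilde y)$ is tight.

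By symmetrization, $\ln J_M$ minus its median is then tight under $\mu$. By Lemmas 1 and 2(a), the class would not fluctuate. This proves the claim.

Esseen's inequality [18, Ch. III] bounds the probability of any interval of length $2K$ by a constant $C(K)$ times the integral over $[-1,1]$ of the modulus of the characteristic function. By the claim and dominated convergence, the largest conditional probability given $\xi$ that $\ln(J_ML_0)$ lies in such an interval tends to zero in mean. Finally, at a point $\Psi_y(t)$ of $\xi(y)$ we have

$$J_ML_0=L_0(y)\,\|(F^M\Psi_y)'(t)\|,$$

and the conditional measure is uniform in $t$. Part (b) follows. ∎

## References

[1] L. Barreira, Y. Pesin, Nonuniform Hyperbolicity. Cambridge University Press, 2007.

[2] M. Beiglböck, M. Goldstern, G. Maresch, W. Schachermayer, Optimal and better transport plans. J. Funct. Anal. 256, 1907–1927, 2009.

[3] M. Benedicks, L.-S. Young, Sinai–Bowen–Ruelle measures for certain Hénon maps. Invent. Math. 112, 541–576, 1993.

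[4] C. Bordenave, J. Mathien, Cutoff for geodesic paths on hyperbolic manifolds. arXiv:2502.06325, 2025.

[5] A. Brown, F. Rodriguez Hertz, Measure rigidity for random dynamics on surfaces and related skew products. J. Amer. Math. Soc. 30, 1055–1132, 2017.

[6] D. Burguet, SRB measures for $C^\infty$ surface diffeomorphisms. Invent. Math. 235, 1019–1062, 2024. Numbering as in arXiv:2111.06651.

[7] D. Dolgopyat, On decay of correlations in Anosov flows. Ann. Math. 147, 357–390, 1998.

[8] M. W. Hirsch, Differential Topology. Springer, 1976.

[9] B. Kalinin, A. Katok, Measure rigidity beyond uniform hyperbolicity: invariant measures for Cartan actions on tori. J. Mod. Dyn. 1, 123–146, 2007.

[10] Y. Katznelson, B. Weiss, A simple proof of some ergodic theorems. Israel J. Math. 42, 291–296, 1982.

[11] J. F. C. Kingman, A simple model for the balance between selection and mutation. J. Appl. Prob. 15, 1–12, 1978.

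[12] F. Ledrappier, Propriétés ergodiques des mesures de Sinaï. Publ. Math. IHÉS 59, 163–188, 1984.

[13] F. Ledrappier, L.-S. Young, The metric entropy of diffeomorphisms, Part I. Ann. Math. 122, 509–539, 1985.

[14] J. C. Leitão, J. M. Viana Parente Lopes, E. G. Altmann, Monte Carlo sampling in fractal landscapes. Phys. Rev. Lett. 110, 220601, 2013.

[15] B. Marcus, The horocycle flow is mixing of all degrees. Invent. Math. 46, 201–209, 1978.

[16] C. C. Moore, K. Schmidt, Coboundaries and homomorphisms for non-singular actions and a problem of H. Helson. Proc. London Math. Soc. 40, 443–475, 1980.

[17] W. Parry, Ergodic properties of affine transformations and flows on nilmanifolds. Amer. J. Math. 91, 757–771, 1969.

[18] V. V. Petrov, Sums of Independent Random Variables. Springer, 1975.

[19] H. Richter, Scale-invariance of ruggedness measures in fractal fitness landscapes. arXiv:1612.07029, 2016.

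[20] D. Ruelle, Ergodic theory of differentiable dynamical systems. Publ. Math. IHÉS 50, 27–58, 1979.

[21] T. Shinbrot, E. Ott, C. Grebogi, J. A. Yorke, Using chaos to direct trajectories to targets. Phys. Rev. Lett. 65, 3215–3218, 1990.

[22] V. K. Vassilev, T. C. Fogarty, J. F. Miller, Information characteristics and the structure of landscapes. Evolut. Comput. 8, 31–60, 2000.

[23] E. D. Weinberger, Correlated and uncorrelated fitness landscapes and how to tell the difference. Biol. Cybern. 63, 325–336, 1990.

[24] L.-S. Young, Dimension, entropy and Lyapunov exponents. Ergodic Theory Dynam. Systems 2, 109–124, 1982.
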